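# A short proof of strong local uniqueness for the vacant set of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami, Rodriguez and Shulzhenko proved that the vacant set of random interlacements on $\mathbb Z^d$, $d\ge3$, has the strong local uniqueness property throughout its supercritical phase. We give a short proof of their theorem at full strength. Like them, we start from the sprinkled uniqueness estimate of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira. We remove the sprinkling with one renormalization of a monotone event and one local modification in a box of bounded size.

## 1. Introduction

Let $d\ge 3$. Random interlacements [S10] form a translation-invariant Poisson process of doubly infinite trajectories in $\mathbb Z^d$, each carrying a label in $(0,\infty)$. Let $\mathcal I^u$ be the set visited by the trajectories with label at most $u$. Let $\mathcal V^u=\mathbb Z^d\setminus\mathcal I^u$ be the vacant set, and $u_*$ its percolation threshold.

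Distances and diameters refer to the sup norm $|\cdot|$. We write $B(x,R)$ for its balls in $\mathbb Z^d$, and $B_R=B(0,R)$. Paths are nearest-neighbour paths, and $\operatorname{len}$ denotes the number of steps. Consider the following events.

- $\mathrm{Exist}(L,w)$: the set $\mathcal V^w\cap B_L$ has a cluster of diameter at least $L/5$.
- $\mathrm{Unique}(L,w,v)$: any two clusters of $\mathcal V^w\cap B_L$ of diameter at least $L/10$ are connected in $\mathcal V^v\cap B_{2L}$.
- $\mathrm{SLU}_L(u)$: the event $\mathrm{Unique}(L,v,v)$ occurs for every $v\in[0,u]$.

**Theorem 1** ([GRS, Theorem 1.1]). *There is $\xi=\xi(d)>0$ such that for every $u<u_*$ there is $C=C(d,u)$ with*

$$\mathbb P[\mathrm{SLU}_L(u)]\ge 1-Ce^{-L^{\xi}}\qquad\text{for all }L\ge1,\tag{1}$$

$$\mathbb P[\,0\leftrightarrow x\text{ and }0\not\leftrightarrow\infty\text{ in }\mathcal V^v\,]\le Ce^{-|x|^{\xi}}\qquad\text{for all }v\in[0,u],\ x\in\mathbb Z^d.\tag{2}$$

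*In particular $\widehat u=u_*$.*

Here $\widehat u$ is the parameter of [S21]: the supremum of the $u<u_*$ for which a stretched exponential bound like (2) holds uniformly in $v\le u$.

### Previous results

Local uniqueness at small levels was proved by Teixeira [T11] for $d\ge5$, and by Drewitz, Ráth and Sapozhnikov [DRS] for $d\geq3$. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [DGRST1, DGRST2] proved the sprinkled version (A) below in the whole supercritical phase. Removing the sprinkling remained open until the work of Goswami, Rodriguez and Shulzhenko [GRS]. Theirs is the only earlier proof of Theorem 1 that I know of.

That proof combines a restricted insertion tolerance property, a renormalization of non-monotone events indexed by packets of excursions, a coarse-graining with capacity estimates, a result on blocking interfaces, and a special exploration algorithm. Small levels need a separate argument. The same machinery gives a second theorem in [GRS], on the sharp rate of decay in (2), which is not treated here.

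### What is new

The statement of Theorem 1 is due to [GRS]. The proof is new and uses none of the ingredients just listed.

Call a site a *seed* if, at a level slightly above $u$, it has a vacant arm of length $r$, where $r$ is a small power of $L$. By the sprinkled estimate, the seeds are connected to each other in $\mathcal V^u$. So it suffices to show that every large cluster of $\mathcal V^v$ contains a seed. Three observations make this short.

1. To join a cluster to a seed, it is enough to reroute the trajectories in one bounded box so that they avoid one path. This may destroy other vacant connections through the box. That is harmless, since only one arm has to survive.
2. The position of the box can be recovered, up to $O(r^d)$ choices, from the seed nearest to the origin in the graph distance of the cluster. So each annulus of width of order $r$ costs a seedless cluster a factor $1-cr^{-d}$, and there are of order $L/r$ such annuli. No exploration is needed.
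3. The quantifier "for every $v$" can be moved inside the probability at the very end, by Mecke's formula.

Several ideas are borrowed. The plan of bringing a long path close to a large cluster and then rerouting trajectories follows [DRS], and rerouting goes back to [T09]. The trees of Section 3 are those of [S12, R]. Paying a factor per layer is the classical argument of [CCN]. Locating a modification by means of a minimal path is in the spirit of [DST].

### Results used

We quote two results. The first is also the starting point of [GRS].

**(A) Sprinkled uniqueness** [DGRST1, Theorem 1.2(ii)]. There is $\alpha=\alpha(d)>0$ such that, for $0<v<w<u_*$ and $L\ge1$,
$$\mathbb P[\mathrm{Exist}(L,w)^c]+\mathbb P[\mathrm{Unique}(L,w,v)^c]\le C(d,v,w)\,e^{-L^\alpha}.$$
We may and do assume that $\alpha\le1/2$.

**(B) Decoupling** [PT, Theorem 1.1(i)]. Let $A_1,A_2$ be disjoint finite sets at distance $s$, and let $\rho$ be the smaller of their diameters. Let $f_i:\{0,1\}^{A_i}\to[0,1]$ be increasing. Then, for $w>0$ and $\varepsilon\in(0,1)$,
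$$\mathbb E[f_1(\mathcal I^w)f_2(\mathcal I^w)]\le \mathbb E[f_1(\mathcal I^{(1+\varepsilon)w})]\,\mathbb E[f_2(\mathcal I^{(1+\varepsilon)w})]+C(d)(\rho+s)^d e^{-c(d)\varepsilon^2ws^{d-2}}.$$

We also use the defining properties of the process [S10, Theorem 1.1]. The labels of the trajectories hitting a finite set $K$ form a Poisson process of rate $\operatorname{cap}(K)\le\#K$. Given the labels, these trajectories are i.i.d. Given its past up to its first entrance in $K$, each of them continues as a simple random walk.

## 2. Three elementary lemmas

For an integer $r\ge1$, let $S^w_r$ be the set of sites $x$ that are connected in $\mathcal V^w$ to a site at distance at least $r$ from $x$. This set is decreasing in $r$ and in $w$. Whether $x\in S_r^w$ depends only on $\mathcal V^w\cap B(x,r)$. Note that

$$\mathrm{Exist}(5r,w)\subset\{S^w_r\cap B_{5r}\neq\emptyset\}.\tag{3}$$

**Lemma 2.** *Let $0<v<w<u_*$ and $r,R\ge1$. With probability at least $1-C(d,v,w)R^de^{-r^\alpha}$, any two sites of $S^w_r\cap B_R$ are connected in $\mathcal V^v\cap B_{R+4r}$.*

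*Proof.* By (A), we may assume that the translates of $\mathrm{Exist}(r,w)$ and $\mathrm{Unique}(2r,w,v)$ by all $x\in B_R$ occur. For each such $x$, choose a connected set $H_x\subset\mathcal V^w\cap B(x,r)$ of diameter at least $r/5$. The uniqueness event at $x$ connects $H_x$, within $\mathcal V^v\cap B(x,4r)$, to $H_{x'}$ for each neighbour $x'\in B_R$. It also connects $H_x$ to $x$ if $x\in S_r^w$. Chain these connections. ∎

Fix a finite set $K$ and a level $v$. A *passage* through $K$ at level $v$ is a maximal segment contained in $K$ of a trajectory with label at most $v$. It may be a single site.

Let $\mathcal F_K^v$ be the $\sigma$-field generated by the labelled configuration in which these passages are erased, except for their first and last sites. It records everything but the routes and durations of the passages. Let $g$ be the Green function of simple random walk.

**Lemma 3.** *Given $\mathcal F^v_K$, the passages are independent. Each of them equals any prescribed path $\sigma$ in $K$ with the correct endpoints with probability at least $(2d)^{-\operatorname{len}\sigma}/g(0,0)$.*

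*Proof.* The probability that a simple random walk follows a prescribed path up to its last visit to $K$ is $(2d)^{-\text{length}}$ times a factor that depends only on the last site. The law of the rest of the walk also depends only on that site.

Hence, given $\mathcal F_K^v$, the passages $(\sigma_i)$ have weight proportional to $\prod_i(2d)^{-\operatorname{len}\sigma_i}$. Each $\sigma_i$ ranges freely over the paths in $K$ with given endpoints $p_i,q_i$. The normalizing constant of the $i$-th factor is at most $g(p_i,q_i)\le g(0,0)$. ∎

Any two sites of a finite connected set $A$ are joined by a path in $A$ of length at most $3\#A$ that visits all of $A$: go around a spanning tree, then go to the endpoint. We call such a path a *tour* of $A$.

**Lemma 4.** *Let $Q=\{1,\dots,m\}^d$ with $m>d$. Let $F$ be the set of sites outside $Q$ with a neighbour in $Q$, and let $K=Q\cup F$. For distinct $a,b\in F$, there is a self-avoiding path $\pi$ from $a$ to $b$, with all its other sites in $Q$, such that $F\setminus\{a,b\}$ lies in a single component of $K\setminus\pi$.*

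*Proof.* Let $\pi$ consist of $a$, then a shortest path between the neighbours of $a$ and $b$ in $Q$, then $b$. It has at most $d(m-1)+3\le dm$ sites.

The set $F$ consists of $2d$ faces, each a copy of $\{1,\dots,m\}^{d-1}$. Two non-opposite faces are joined by $m^{d-1}$ disjoint paths in $K$. For the faces $x_1=0$ and $x_2=0$, take the L-shaped paths
$$(0,t,z)\to(t,t,z)\to(t,0,z),\qquad (t,z)\in\{1,\dots,m\}^{d-1}.$$
Since $m^{d-1}>dm$, one of these paths avoids $\pi$. This proves the lemma if every face stays connected when $a$ and $b$ are removed.

Within a face, the coordinate hyperplanes avoiding $a$ and $b$ have a connected union, and every axis-parallel line meets this union. So all sites on lines avoiding $a$ and $b$ are connected to each other. Any other site lies on $d-1$ lines that each contain $a$ or $b$. If it is not $a$ or $b$, this forces $d=3$, and the site is one of the two other corners of the rectangle spanned by $a$ and $b$. It is cut off only if $a$ and $b$ are its only neighbours in the face.

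Up to symmetry, the remaining case is therefore $d=3$, $a=(0,1,2)$, $b=(0,2,1)$, and only $(0,1,1)$ is cut off. Take $\pi$ through $(1,2,2)$. Then $(0,1,1)$ is joined to the face $x_2=0$ through $(1,1,1)$. The count above still applies when $(0,1,1)$ is added to the five sites of $\pi$. ∎

## 3. Every long path meets a good box

From now on fix $u\in(0,u_*)$. Choose $\kappa\in(1,2)$ with $\kappa^4u<u_*$, and put $u_i=\kappa^iu$. Constants $c,C$ may depend on $d$ and $u$.

Fix a multiple $\lambda=\lambda(d)$ of $100$ with $\lambda^\alpha\ge2$. Let $L_n=\lambda^nL_0$, where the integer $L_0\ge d$ will be chosen below. Put $Q_y=B(y,5L_0)$, and let $K_y$ consist of $Q_y$ and all its neighbours. Let $N_y$ be the number of passages through $K_y$ at level $u$.

Given $M$, call the box $Q_y$ *$n$-good* if

- $Q_y$ meets a cluster of $\mathcal V^{u_1}$ of diameter at least $L_n$, and
- $N_y\le M$.

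**Proposition 5.** *There are $L_0$ and $M$, depending only on $d$ and $u$, with the following property. For all $n\ge0$ and $z\in\mathbb Z^d$, with probability at least $1-2e^{-2^n}$, every path in $\mathbb Z^d$ from $z$ to the complement of $B(z,2L_n)$ meets an $n$-good box $Q_y$ with $|y-z|\le3L_n$.*

*Proof.* We show that every such path meets a whole tree of boxes with the first property. We then show that one box of the tree also has the second.

**Step 1: trees.** An *$n$-pair at $z$* consists of two sites
$$z_1,z_2\in(z+L_n\mathbb Z^d)\cap B(z,2L_{n+1})\quad\text{with}\quad|z_1-z_2|\ge L_{n+1}/2.$$
There are at most $\Lambda=(4\lambda+1)^{2d}$ such pairs. The only *$0$-tree at $z$* is $\{z\}$. An *$(n+1)$-tree at $z$* is the union of an $n$-tree at $z_1$ and an $n$-tree at $z_2$, where $z_1,z_2$ is an $n$-pair at $z$.

By induction, an $n$-tree at $z$ consists of $2^n$ sites of $B(z,3L_n)$ at mutual distance at least $44L_0$. The number $t_n$ of $n$-trees at $z$ satisfies $t_{n+1}\le\Lambda t_n^2$, so $t_n\le\Lambda^{2^n-1}$.

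Say that a path *crosses $(n,z)$* if it meets both $B(z,L_n)$ and the complement of $B(z,2L_n)$. We will use the following fact.

> (∗) A path crossing $(n+1,z)$ crosses $(n,z_i)$ for three sites $z_1,z_2,z_3$, any two of which form an $n$-pair at $z$.

To see this, take sites of the path at distances $L_{n+1}$, $\frac32L_{n+1}$ and $2L_{n+1}$ from $z$. Round their coordinates towards $z$ to the lattice $z+L_n\mathbb Z^d$. This moves each site by less than $L_n$ and preserves its distance from $z$. The path leaves each $B(z_i,2L_n)$ because its diameter is at least $L_{n+1}$.

**Step 2: renormalization.** Let $w\in[u_1,u_2]$, so that $\kappa^2w\in[u_3,u_4]$. Let $G_n(z,w)$ be the following event: for every path crossing $(n,z)$ there is an $n$-tree $T$ at $z$ such that, for all $y\in T$, the path meets $Q_y$ and

$$Q_y\text{ is connected in }\mathcal V^w\cap B(z,6L_n)\text{ to }S^{\kappa^2w}_{L_n}\cap B(z,5L_n).\tag{4}$$

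This event is decreasing in the pair $(\mathcal I^w,\mathcal I^{\kappa^2w})$, and depends only on its restriction to $B(z,6L_n)$.

We claim that $G_{n+1}(z,w)$ occurs under the following three conditions.

- (i) There is a site $x\in S^{u_4}_{L_{n+1}}\cap B(z,5L_{n+1})$.
- (ii) Any two sites of $S^{u_3}_{L_n}\cap B(z,5L_{n+1})$ are connected in $\mathcal V^{u_2}\cap B(z,6L_{n+1})$.
- (iii) For every $n$-pair $z_1,z_2$ at $z$, at least one of $G_n(z_1,w)$ and $G_n(z_2,w)$ occurs.

Indeed, take a path crossing $(n+1,z)$. By (iii), the event $G_n(z_i,w)$ occurs for at least two of the three sites in (∗). The union of the two resulting trees is an $(n+1)$-tree at $z$, and the path meets all its boxes. By (4), each of these boxes is connected in $\mathcal V^w\cap B(z,6L_{n+1})$ to $S^{u_3}_{L_n}\cap B(z,5L_{n+1})$. This set contains $x$, so by (ii) the connection extends to $x$. Since $x\in S^{\kappa^2w}_{L_{n+1}}$, the claim follows.

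Now put
$$w_n=u_1\kappa^{2^{-n}}\in[u_1,u_2],\qquad p_n=\mathbb P[G_n(0,w_n)^c].$$
Then $w_n=(1+\varepsilon_n)w_{n+1}$ with $c2^{-n}\le\varepsilon_n<1$.

We can write $(\mathcal I^w,\mathcal I^{\kappa^2w})=(X,X\cup X')$, where $X$ and $X'$ are independent interlacement sets at levels $w$ and $(\kappa^2-1)w$. The indicator of $G_n(z_i,w)^c$ is increasing in both $X$ and $X'$. Apply (B) to $X$ with $X'$ fixed, and then to the resulting increasing functions of $X'$. This multiplies both levels by $1+\varepsilon_n$. For an $n$-pair, the boxes $B(z_i,6L_n)$ are at distance between $L_n$ and $CL_n$, so
$$\mathbb P[G_n(z_1,w_{n+1})^c\cap G_n(z_2,w_{n+1})^c]\le p_n^2+CL_n^de^{-c4^{-n}L_n}.$$

By (A), (3) and Lemma 2, the probability that (i) or (ii) fails is at most $CL_n^de^{-L_n^\alpha}$. Since $4^{-n}L_n\ge L_n^\alpha\ge2^nL_0^\alpha$, we obtain
$$p_{n+1}\le\Lambda p_n^2+C\exp(-c2^nL_0^\alpha),$$
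where $c$ and $C$ depend neither on $n$ nor on $L_0$.

A path crossing $(0,z)$ meets $Q_z$. So $G_0(z,w_0)$ occurs as soon as $Q_z$ meets $S_{L_0}^{u_4}$, and (A) and (3) give $p_0\le Ce^{-L_0^\alpha}$.

Fix $L_0$ so large that $p_0\le e^{-1}/(2\Lambda)$ and that the last term of the recursion is at most $e^{-2^{n+1}}/(4\Lambda)$ for all $n$. By induction,

$$p_n\le e^{-2^n}/(2\Lambda)\qquad\text{for all }n\geq0.\tag{5}$$

**Step 3: the number of passages.** Put
$$\eta=(2d)^{-3\#K_0}/g(0,0).$$
Fix an $n$-tree $T$. The sets $K_y$, $y\in T$, are the components of their union $K$, so the numbers $N_y$ are $\mathcal F^u_K$-measurable. By Lemma 3, given $\mathcal F_K^u$, each passage independently is a tour of its set $K_y$ with probability at least $\eta$. Therefore
$$\mathbb P[\,N_y>M\text{ and }Q_y\not\subset\mathcal I^u\text{ for all }y\in T\,]\le(1-\eta)^{M2^n}.$$
Fix $M$ with $\Lambda(1-\eta)^M\le e^{-1}$. With probability at least $1-e^{-2^n}$, this event occurs for no $n$-tree at $z$.

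Suppose that this is the case and that $G_n(z,w_n)$ occurs. Take a path crossing $(n,z)$ and its tree $T$. By (4), every box of $T$ meets a cluster of $\mathcal V^{u_1}$ of diameter at least $L_n$. In particular none of them is contained in $\mathcal I^u$. So one of them has $N_y\le M$, and is $n$-good. Together with (5), this proves the proposition. ∎

## 4. A large cluster contains a seed

Fix $L_0$, $M$ and $\eta$ as in Section 3. Let $n\ge1$ be so large that the integer
$$r=L_n/4$$
satisfies $r\ge\#K_0$. In particular $K_y\subset B(y,r)$. The *seeds* are the sites of $S=S_r^{u_1}$.

Let $v\in(0,u]$. Put $D_k=B_{10kL_n}$, and let $\mathcal C_k$ be the cluster of $0$ in $\mathcal V^v\cap D_k$, which may be empty. Define
$$E_k=\{\mathcal C_k\text{ contains a site of norm }10kL_n\text{, but no seed}\}.$$
These events decrease in $k$. The event $E_k$ depends only on $\mathcal V^v$ and $\mathcal V^{u_1}$ within distance $r$ of $D_k$.

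**Proposition 6.** *There is $c=c(d,u)>0$ such that, for all such $n$ and $v$ and all $k\ge1$,*
$$\mathbb P[E_k]\le 2\,\#D_k\,e^{-2^n}+\exp(-ck/L_n^d).$$

*Proof.* Put $\delta=2\,\#D_k\,e^{-2^n}$ and fix $0\le j<k$. We compare $E_{j+1}$ with $E_j\setminus E_{j+1}$. Let
$$Y=\{y:(10j+2)L_n\le|y|\le(10j+8)L_n\}.$$
For $y\in Y$, the set $K_y$ lies in $D_{j+1}$ and is at distance more than $r$ from $D_j$. Define
$$A_y=E_{j+1}\cap\{Q_y\text{ is $n$-good and meets }\mathcal C_{j+1}\}.$$
On $E_{j+1}$, the cluster $\mathcal C_{j+1}$ contains a path from a site $z$ of norm $(10j+5)L_n$ to the origin. Proposition 5 and a union bound over $z$ give

$$\mathbb P[E_{j+1}]\le\delta+\sum_{y\in Y}\mathbb P[A_y].\tag{6}$$

When $\mathcal C_{j+1}$ contains a seed, let $Z$ be the seed closest to $0$ in the graph distance of $\mathcal C_{j+1}$, with ties broken lexicographically. Define
$$A_y'=E_j\cap\{\mathcal C_{j+1}\text{ contains a seed, and }|Z-y|\le2r\}.$$
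These events are contained in $E_j\setminus E_{j+1}$, and a configuration belongs to at most $(4r+1)^d$ of them. Hence

$$\sum_{y\in Y}\mathbb P[A'_y]\le(4r+1)^d\big(\mathbb P[E_j]-\mathbb P[E_{j+1}]\big).\tag{7}$$

**Claim.** *Let $y\in Y$. Every configuration $\omega\in A_y$ can be turned into a configuration $\omega'\in A_y'$ by replacing each passage through $K_y$ at level $v$ by a path in $K_y$ with the same endpoints and length at most $3\#K_0$.*

Assume the claim for the moment. Since $v\le u$, a configuration in $A_y$ has at most $M$ such passages. By Lemma 3, $\mathbb P[A_y'\mid\mathcal F^v_{K_y}]\ge\eta^M$ almost surely on $A_y$. Taking expectations gives $\mathbb P[A_y']\ge\eta^M\,\mathbb P[A_y]$.

Put $\Gamma=\eta^{-M}(4r+1)^d\le CL_n^d$. Then (6) and (7) give
$$\mathbb P[E_{j+1}]\le\delta+\Gamma\big(\mathbb P[E_j]-\mathbb P[E_{j+1}]\big),$$
that is,
$$\mathbb P[E_{j+1}]-\delta\le\frac{\Gamma}{1+\Gamma}\big(\mathbb P[E_j]-\delta\big).$$
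Iterating yields $\mathbb P[E_k]\le\delta+e^{-k/(1+\Gamma)}$, as required.

**Proof of the claim.** Write $Q=Q_y$, $K=K_y$ and $F=K\setminus Q$. A path can enter or leave $K$ only through $F$.

*Two boundary sites.* Let $\gamma$ be a shortest path in $\mathcal V^v(\omega)\cap D_{j+1}$ from $0$ to $K$. Its only site in $K$ is its endpoint $a\in F$.

Since $Q$ is $n$-good, there is a path in $\mathcal V^{u_1}(\omega)$ from $Q$ to a site at distance at least $L_n/2=2r$ from $y$. Let $b\in F$ be its last site in $K$. The rest of this path avoids $K$ and ends at distance at least $r$ from $b$. We call it the arm of $b$. Thus $b$ is a seed. Since $\omega\in E_{j+1}$, we have $b\ne a$.

*The modification.* Let $\pi$ be the path from $a$ to $b$ given by Lemma 4. Let $W$ be the component of $K\setminus\pi$ that contains $F\setminus\{a,b\}$.

Both $a$ and $b$ belong to $\mathcal V^v(\omega)$, so all passages at level $v$ start and end in $F\setminus\{a,b\}$. Replace each of them by a tour of $W$ with the same endpoints, and call the result $\omega'$. It has the following properties.

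- (a) Outside $K$, the sets $\mathcal V^v$ and $\mathcal V^{u_1}$ are unchanged.
- (b) $\gamma\cup\pi\subset\mathcal V^v(\omega')$, because the new passages avoid $\pi$.
- (c) $b$ is still a seed, because the new passages avoid $b$ and its arm, and the trajectories with label above $v$ are unchanged.
- (d) $\mathcal V^v(\omega')\setminus Q\subset\mathcal V^v(\omega)$. Indeed, a site of $F$ that lay on an old passage belongs to $W$, so it lies on the new one.

By (a), $\omega'\in E_j$. By (b) and (c), the cluster $\mathcal C_{j+1}(\omega')$ contains a seed. Moreover, a shortest path $\gamma'$ in this cluster from $0$ to $Z'=Z(\omega')$ satisfies

$$\operatorname{len}\gamma'\le\operatorname{len}\gamma+\operatorname{len}\pi\le\operatorname{len}\gamma+r.\tag{8}$$

*Locating the modification.* Suppose that $Z'$ is at distance more than $r$ from $K$. By (a), it is then also a seed in $\omega$. Since $\omega\in E_{j+1}$, the path $\gamma'$ is not contained in $\mathcal V^v(\omega)$, so it meets $K$.

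The part of $\gamma'$ up to its first visit to $K$ avoids $Q$. By (d), it lies in $\mathcal V^v(\omega)\cap D_{j+1}$, so its length is at least $\operatorname{len}\gamma$. By (8), the rest of $\gamma'$ has length at most $r$. This contradicts our assumption on $Z'$.

Hence $Z'$ is within distance $r$ of $K\subset B(y,r)$, and $\omega'\in A'_y$. ∎

## 5. Proof of Theorem 1

Since $\mathcal V^0=\mathbb Z^d$, the level $0$ is trivial. By adjusting $C$, we may assume that $L$ is large. Put
$$\beta=\frac{\log2}{\log\lambda}\le\alpha,\qquad\theta=\frac\beta{d+2}.$$
Both numbers depend only on $d$.

**A fixed level.** Let $v\in(0,u]$. Let $n$ be the largest integer with $L_n\le L^{1/(d+2)}$, and take $r$ and $S$ as in Section 4. Let $k=\lfloor L/(200L_n)\rfloor$, so that $10kL_n\le L/20$. Each of the three quantities
$$2^n=(L_n/L_0)^\beta,\qquad k/L_n^d,\qquad r^\alpha$$
is at least $cL^\theta$. Apply Proposition 6, and Lemma 2 with the levels $u<u_1$. Outside an event of probability at most $CL^{2d}e^{-cL^\theta}$, both of the following hold.

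- No translate of $E_k$ by a site $x\in B_L$ occurs.
- Any two seeds in $B_{3L/2}$ are connected in $\mathcal V^u\cap B_{2L}$, hence in $\mathcal V^v\cap B_{2L}$.

Suppose they hold, and let $x$ belong to a cluster of $\mathcal V^v\cap B_L$ of diameter at least $L/10$. Then $x$ is connected in $\mathcal V^v$ to a site at distance at least $L/20$. By the first property, $x$ is connected to a seed in $\mathcal V^v\cap B(x,L/20)$. By the second, any two such clusters are connected in $\mathcal V^v\cap B_{2L}$. Writing $U_v=\mathrm{Unique}(L,v,v)$, we have proved

$$\sup_{v\le u}\mathbb P[U_v^c]\le CL^{2d}e^{-cL^\theta}.\tag{9}$$

**All levels at once.** Consider the trajectories that hit $B_{2L}$. Call the label $t$ of such a trajectory *bad* if the uniqueness event fails for the vacant set of the trajectories with label strictly less than $t$.

If $U_u$ occurs but $U_v$ fails for some $v<u$, then the first of these labels above $v$ is bad and is at most $u$. By Mecke's formula [LP, Theorem 4.1], the expected number of bad labels in $(0,u]$ is $\operatorname{cap}(B_{2L})\int_0^u\mathbb P[U_t^c]\,dt$. So (9) gives
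$$\mathbb P[\mathrm{SLU}_L(u)^c]\le\big(1+u\operatorname{cap}(B_{2L})\big)\sup_{v\le u}\mathbb P[U_v^c]\le CL^{3d}e^{-cL^\theta}.$$
This proves (1) with $\xi=\theta/2$, which depends only on $d$.

**Finite clusters.** Let $v\le u$, and suppose that the cluster of $0$ in $\mathcal V^v$ has finite diameter $m\ge1$. It is then a cluster of $\mathcal V^v\cap B_{10m}$. On $\mathrm{Exist}(10m,u)$, this set also has a cluster of diameter at least $2m$, to which $0$ cannot be connected. So either $\mathrm{Exist}(10m,u)$ or $\mathrm{Unique}(10m,v,v)$ fails.

By (A) and (9), for $x\neq0$ the probability in (2) is at most
$$\sum_{m\ge|x|}Cm^{2d}e^{-cm^\theta}\le Ce^{-|x|^{\theta/2}},$$
uniformly in $v\le u$. This proves (2), and hence $\widehat u=u_*$. ∎

## References

[CCN] J. T. Chayes, L. Chayes and C. M. Newman, Bernoulli percolation above threshold: an invasion percolation analysis. *Ann. Probab.* 15 (1987).

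[DGRST1] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira, Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

[DGRST2] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira, A characterization of strong percolation via disconnection. arXiv:2308.07920.

[DRS] A. Drewitz, B. Ráth and A. Sapozhnikov, Local percolative properties of the vacant set of random interlacements with small intensity. *Ann. Inst. Henri Poincaré Probab. Stat.* 50 (2014).

[DST] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Absence of infinite cluster for critical Bernoulli percolation on slabs. *Comm. Pure Appl. Math.* 69 (2016).

[GRS] S. Goswami, P.-F. Rodriguez and Y. Shulzhenko, Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.

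[PT] S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements. *J. Eur. Math. Soc.* 17 (2015). arXiv:1212.1605.

[R] B. Ráth, A short proof of the phase transition for the vacant set of random interlacements. *Electron. Commun. Probab.* 20 (2015).

[S10] A.-S. Sznitman, Vacant set of random interlacements and percolation. *Ann. of Math.* 171 (2010).

[S12] A.-S. Sznitman, Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$. *Invent. Math.* 187 (2012).

[S21] A.-S. Sznitman, On the $C^1$-property of the percolation function of random interlacements and a related variational problem. In *In and Out of Equilibrium 3*, Birkhäuser, 2021.

[T09] A. Teixeira, On the uniqueness of the infinite cluster of the vacant set of random interlacements. *Ann. Appl. Probab.* 19 (2009).

[T11] A. Teixeira, On the size of a finite vacant cluster of random interlacements with small intensity. *Probab. Theory Related Fields* 150 (2011).
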